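\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\att}{\mathbb{E}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\qq}{\bar q}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A classification of the apparent multifractality\\ of self-similar processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multifractality of a time series is commonly judged from the exponent $\nu(q)$ with which its empirical moment of order $q$ depends on the time lag. Non-Gaussian self-similar L\'evy processes are known to produce a broken line in place of their true linear exponent. We determine all the functions $\nu$ that self-similar processes with stationary increments and index $0<H<1$ can produce almost surely. They are exactly the concave functions such that $0\le\nu(q)\le Hq$ and $(\nu(q)-1)/q$ is non-decreasing. These conditions are necessary for every $H>0$, with no assumption on tails or dependence. Conversely, for $H<1$ each such function is realised by a process with continuous paths and mixing increments. Thus strict concavity of the scaling function does not exclude self-similarity, whereas a negative dimension in the sense of Mandelbrot does.
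\end{abstract}

\section{Introduction}

The moments of a self-similar process are powers of time, with an exponent that is linear in their order. The moments of a multiplicative cascade have a strictly concave exponent \cite{MFC1997,BM2003}. The standard way of telling the two apart rests on this difference. One computes time averages of powers of the increments at several lags, fits a power law in the lag, and checks whether the fitted exponent bends.

Fat tails can defeat this procedure. Simulations of stable L\'evy processes gave a scaling function made of two straight pieces \cite{SSL1999,CG2000}. Limit theorems in distribution or in probability followed for these processes, for the linear fractional stable motion, and for weakly dependent sequences \cite{HS2008,GL2014,GLT2015}. Related work treats self-normalised sums of regularly varying time series \cite{MMW2026} and the link between infinite moments and path regularity \cite{GL2018}. Zamparo \cite{Z2015} explained what happens along a single path. He divided the empirical moment at lag $\tau$ by the one at lag $1$ and proved that, for a self-similar L\'evy process of stability index $\alpha<2$, the ratio tends almost surely to $\tau^{\min\{q/\alpha,1\}}$. He proposed to use the same normalisation to study processes with dependent increments.

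In the self-similar examples just mentioned the spurious scaling function has a single corner. This agrees with the view that fat tails account only for ``bifractality'', and that a smoothly curved exponent reflects genuine multifractality caused by temporal correlations \cite{KBDO2023}. Two basic questions remain. Can an exactly self-similar process display a smoothly curved exponent, such as that of a cascade, even on an infinitely long record? And is there any feature of the exponent that no self-similar process can imitate?

In this paper we answer both questions by finding all the deterministic almost sure limits of Zamparo's ratio for self-similar processes of index $0<H<1$. The proof has two independent parts. The first is a rigidity theorem: if the ratio converges at a single lag, then its limit determines the rate at which the empirical moment grows with the length of the record. No regular variation, mixing or ergodicity is assumed. It follows that the scaling function is concave and has no negative dimensions. The second part is a construction which shows that, apart from the bounds $0\le\nu(q)\le Hq$, there is no further restriction. As an application, we find the exact order up to which a self-similar process can imitate the log-normal multifractal random walk.

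Several ingredients have a history. Conditions of the same form as ours describe the Besov exponents of deterministic functions \cite{J2000,V2007}, and inverse problems of that kind are studied in \cite{BS2020}. Those results impose no invariance in law and concern logarithmic rates at small scales, not ratios at fixed lags. Negative dimensions are due to Mandelbrot \cite{M1990}. For cascades they are invisible within one integral scale \cite{OW2000} and become visible when many integral scales are observed \cite{BGHM2010,LS2014}. Our construction combines the affine-invariant point processes of O'Brien and Vervaat \cite{V1985,OV1985} with fractal sums of pulses \cite{CMST1995,SS2020}.

Section \ref{sec:def} fixes the definitions. Section \ref{sec:main} states the classification and proves first its necessity and then its sufficiency. Four technical lemmas are stated where they are used and proved in the appendices. Section \ref{sec:concl} discusses the scope of the results.

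\section{Self-similarity and empirical scaling functions}
\label{sec:def}

Let $H>0$. A real process $X=\{X_t\}_{t\ge0}$ is {\it self-similar of index $H$ with stationary increments} ($H$-sssi) if
\[
\{X_{u+st}-X_u\}_{t\ge0}\eqd\{s^HX_t\}_{t\ge0}
\]
for all $u\ge0$ and $s>0$, in the sense of finite-dimensional distributions. Such a process is continuous in probability, and we always take a measurable version. Apart from random straight lines, every non-zero $H$-sssi process with finite mean has $H<1$ \cite{V1985}.

For an order $q>0$, positive integers $\tau$ and $N$, and a function $f$, we set
\[
S^\tau_N(f):=\sum_{n=0}^{\lfloor N/\tau\rfloor-1}\bigl|f((n+1)\tau)-f(n\tau)\bigr|^q .
\]
The order is left out of the notation, and $S^\tau_N$ means $S^\tau_N(X)$. When $\tau$ divides $N$, the {\it empirical moment} is $M^\tau_N:=(\tau/N)S^\tau_N$. Following \cite{Z2015}, we say that $X$ has the {\it empirical scaling function} $\nu$ on a set of orders $Q$ if, for each $q\in Q$ and each integer $\tau\ge1$,
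\begin{equation}
\lim_{k\uparrow\infty}\frac{M^\tau_{k\tau}}{M^1_{k\tau}}=\tau^{\nu(q)}\qquad\mbox{almost surely (a.s.).}
\label{def}
\end{equation}
Here $\nu$ is deterministic and real-valued, and it is part of the definition that the denominator is eventually positive. Unless stated otherwise, $Q=(0,\infty)$. Relation (\ref{def}) says that $S^\tau_N/S^1_N\to\tau^{\nu(q)-1}$ along the multiples of $\tau$. If $X$ is $H$-sssi with mixing increments and $0<\att[|X_1|^q]<\infty$, then the ergodic theorem gives (\ref{def}) with $\nu(q)=Hq$.

We shall use three elementary facts. First, $|x_1+\dots+x_k|^q\le k^q(|x_1|^q+\dots+|x_k|^q)$, so that $S^\tau_N\le\tau^qS^1_N$. Second, with $\qq:=\max\{1,q\}$, the maps $f\mapsto S^\tau_N(f)^{1/\qq}$ and $V\mapsto\att[|V|^q]^{1/\qq}$ are subadditive. Third, if $X$ has stationary increments and $S^1_N$ is a.s.\ eventually positive, then
\begin{equation}
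\liminf_{N\uparrow\infty}S^1_N/N>0\qquad\mbox{a.s.}
\label{linear}
\end{equation}
Indeed, $S_N^1/N$ tends to the conditional expectation of $|X_1|^q$ given the invariant $\sigma$-algebra, and all the unit increments vanish a.s.\ on the event where this expectation is zero.

Throughout, $|E|$ is the Lebesgue measure of a set $E$, and $\ln^+x:=\max\{0,\ln x\}$.

\section{The case of general self-similar processes}
\label{sec:main}

\subsection{Admissible scaling functions}

We call a function $\nu$ on $(0,\infty)$ {\it $H$-admissible} if
\begin{enumerate}
\item[(i)] $0\le\nu(q)\le Hq$;
\item[(ii)] $\nu$ is concave;
\item[(iii)] $(\nu(q)-1)/q$ is non-decreasing.
\end{enumerate}
For concave $\nu$, condition (iii) means that
\[
D(q):=1+q\nu'(q)-\nu(q)\ge0
\]
wherever $\nu$ is differentiable. The number $D(q)$ is the dimension that the multifractal formalism assigns to the exponent $\nu'(q)$. So (iii) is the absence of negative dimensions. Our main result is the following.

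\begin{theorem}
\label{main}
Let $0<H<1$. A function $\nu$ is the empirical scaling function of some $H$-sssi process if and only if it is $H$-admissible. The process can be chosen to have continuous paths and mixing increments, and to satisfy $\att[|X_1|^q]<\infty$ exactly for those $q>0$ for which $\nu(q)=Hq$.
\end{theorem}

For example, let $H=1/2$, and let $\nu(q)=q/2$ for $q\le3$ and $\nu(q)=1+q/3-3/(2q)$ for $q>3$. The theorem gives a continuous self-similar process with uncorrelated increments and a finite third moment, whose empirical scaling function has no corner and is strictly concave beyond the order $3$. Strict concavity on the whole half-line is also possible, and then the process has no finite moment of positive order.

\subsection{Growth of empirical moments}

Concavity is not evident from (\ref{def}), since the logarithm of the ratio is a difference of two convex functions of $q$. We obtain it by showing that $\nu$ can be read from the denominator alone.

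\begin{theorem}
\label{growth}
Let $X$ be $H$-sssi with any $H>0$. Suppose that (\ref{def}) holds for one order $q>0$ and one integer $\tau\ge2$. Then, as $N\uparrow\infty$,
\[
\frac{\ln S^1_N}{\ln N}\longrightarrow\gamma(q):=1+Hq-\nu(q)\qquad\mbox{in probability.}
\]
\end{theorem}

The left-hand side does not involve $\tau$. Hence the power law in (\ref{def}) is not an extra assumption: positive deterministic limits at different lags always have a common exponent. The theorem also accounts for the known broken lines. Whenever $S^1_N$ grows like $N^{q/\alpha}$, the only possible exponent is $\nu(q)=1+q(H-1/\alpha)$.

\begin{corollary}
\label{nec}
Let $X$ be $H$-sssi with any $H>0$, and let $Q\subseteq(0,\infty)$ be an interval. If (\ref{def}) holds for all $q\in Q$ and one $\tau\ge2$, then {\rm(ii)}, {\rm(iii)} and $\nu(q)\le Hq$ hold on $Q$. If it holds for all $\tau$, then also $\nu\ge0$ on $Q$.
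\end{corollary}

\begin{proof}
As functions of $q$, $\ln S^1_N$ is convex and $(S^1_N)^{1/q}$ is non-increasing. By Theorem \ref{growth}, $\gamma(q)$ is convex and $\gamma(q)/q$ is non-increasing. These are (ii) and (iii). By (\ref{linear}) we have $\gamma\ge1$, that is $\nu(q)\le Hq$.

For the last claim, apply (\ref{def}) to the processes $X_{i+t}-X_i$ with $0\le i<\tau$ and add the results. This gives
\[
\sum_{m=0}^{N-\tau}|X_{m+\tau}-X_m|^q\le\bigl(\tau^{\nu(q)}+o(1)\bigr)S^1_N\qquad\mbox{a.s.}
\]
For $n\ge\tau$ we have $X_{n+1}-X_n=(X_{n+1}-X_{n-\tau})-(X_n-X_{n-\tau})$. Therefore
\[
S^1_N-S^1_\tau\le2^q\bigl((\tau+1)^{\nu(q)}+\tau^{\nu(q)}+o(1)\bigr)S^1_N .
\]
Since $S^1_N\to\infty$, we get $(\tau+1)^{\nu(q)}+\tau^{\nu(q)}\ge2^{-q}$ for every $\tau$, which forces $\nu(q)\ge0$.
\end{proof}

We can now compare self-similar processes with a true multifractal. The log-normal multifractal random walk with intermittency $\lambda^2\in(0,1/2)$ has finite moments of the orders $0<q<1/\lambda^2$. At times below its integral scale they follow exact power laws with exponent \cite[Theorem 8]{BM2003}
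\[
\zeta(q)=\Bigl(\frac12+\lambda^2\Bigr)q-\frac{\lambda^2q^2}{2}.
\]
(The parameter called $\lambda^2$ in \cite{BM2003} is four times ours.) Its increments have a finite range of dependence, so (\ref{def}) holds with $\nu=\zeta$ at these orders and at all lags below the integral scale. Note that $\sqrt2/\lambda<1/\lambda^2$.

\begin{corollary}
\label{mrw}
Some self-similar process with stationary increments has the empirical scaling function $\zeta$ on $(0,q_0)$ if and only if $q_0\le\sqrt2/\lambda$. For larger $q_0$, no such process has these limits even at the single lag $\tau=2$.
\end{corollary}

\begin{proof}
Here $D(q)=1-\lambda^2q^2/2$, so Corollary \ref{nec} excludes $q_0>\sqrt2/\lambda$. If we continue $\zeta$ beyond $\sqrt2/\lambda$ by its tangent $1+(\lambda-1/\sqrt2)^2q$, we get an $H$-admissible function with $H=1/2+\lambda^2<1$, and Theorem \ref{main} applies.
\end{proof}

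\subsection{Proof of Theorem \ref{growth}}

We write $\nu$ and $\gamma$ for $\nu(q)$ and $\gamma(q)$, and begin with the lower bound. Let $N=\tau^m$ and $r_k:=S^{\tau^{k+1}}_N/S^{\tau^k}_N$ for $0\le k<m$, with $0/0:=0$. Then $r_k\le\tau^q$, and by self-similarity $r_k$ has the law of $S^\tau_{\tau^{m-k}}/S^1_{\tau^{m-k}}$. Bounded convergence gives $\sum_{k<m}\att[\ln^+(\tau^{1-\nu}r_k)]=o(m)$. Fix $m_0$. On the event that $S^{\tau^{m-m_0}}_N>0$ we have
\[
\ln S^1_N\ge\ln S^{\tau^{m-m_0}}_N-(m-m_0)(\nu-1)\ln\tau-\sum_{k<m}\ln^+(\tau^{1-\nu}r_k).
\]
Moreover $S^{\tau^{m-m_0}}_N\eqd\tau^{(m-m_0)Hq}S^1_{\tau^{m_0}}$, and $\prob[S^1_{\tau^{m_0}}>0]\to1$ as $m_0\uparrow\infty$. Since $S^1_N$ is non-decreasing in $N$, it follows that $\prob[S^1_N<N^{\gamma-\epsilon}]\to0$ for every $\epsilon>0$.

This argument cannot be reversed, because $r_k$ is not bounded away from zero. A single exceptional scale could carry huge oscillations that the coarser grid misses. To control such scales we average over grids, and we measure how long it takes to accumulate a given variation.

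Let $\Gamma:=\{(u,s):1\le s\le2,\ 0\le u<s\}$, a set of area $3/2$. A point of $\Gamma$ defines the {\it grid} $t_n:=u+ns$, $n\ge0$. For measurable $F\ge0$,
\begin{equation}
\int_\Gamma\sum_{n\ge0}F(t_n,s)\,du\,ds=\int_1^2\!\int_0^\infty F(t,s)\,dt\,ds .
\label{unfold}
\end{equation}
For positive $x$, $\sigma$, $L$ and $a$ we define
\begin{align*}
V_L(u,s)&:=\sum_{n:\,t_n<L}|X_{t_{n+1}}-X_{t_n}|^q,&
d_x(t,t')&:=\min\{1,|X_t-X_{t'}|^q/x\},\\
\xi_{\sigma,x}(L)&:=\frac1{\sigma^2}\int_0^L\!\!\int_\sigma^{2\sigma}d_x(t,t+s)\,ds\,dt,&
T_{\sigma,x}(a)&:=\inf\{L:\xi_{\sigma,x}(L)\ge a\}.
\end{align*}
We have $d_x(t,t')\le2^q[d_x(t,z)+d_x(t',z)]$ for every $z$. The function $\xi_{1,x}$ is $1$-Lipschitz, so $T_{1,x}(a)\ge a$. By (\ref{linear}), each grid has a.s.\ an infinite sum $V_\infty(u,s)$. Thus $\xi_{1,x}(\infty)=\infty$ a.s., by (\ref{unfold}) and Fubini's theorem. Self-similarity gives
\begin{equation}
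T_{\sigma,x}(a)\eqd\sigma\,T_{1,x\sigma^{-Hq}}(a).
\label{scaleT}
\end{equation}

We need two lemmas, proved in Appendices \ref{app1} and \ref{app2}. The first is in the spirit of Kesten's theorem that stationary sums cannot grow more slowly than linearly \cite{K1975}. The second is deterministic, and says that oscillations cannot be hidden from most grids at once.

\begin{lemma}
\label{doubling}
Let $\xi$ be a continuous non-decreasing process with stationary increments, with $\xi(0)=0$ and $\xi(\infty)=\infty$. Let $T(a)$ be the first time it reaches $a>0$. Then for every integer $A\ge1$ and every $K>0$,
\[
\prob[T(Aa)>K\,T(a)]\le(A+1)/K .
\]
\end{lemma}

\begin{lemma}
\label{sieve}
There is a constant $C_q$, depending only on $q$, with the following property. For every measurable path and all $x,L>0$, if $|\{(u,s)\in\Gamma:V_L(u,s)>x\}|\le1/10$, then $\xi_{1,x}(L)\le C_q$.
\end{lemma}

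Fix $g>\max\{\gamma,0\}$ and $a:=1/20$. Let $b\ge2$ be a power of $\tau$. Multiplying the ratios at successive powers of $\tau$, and using self-similarity, we see that $S^b_{kb}/S^1_{kb}\to b^{\nu-1}$ a.s. Put
\[
\rho:=b^{Hq-g}<b^{\nu-1},\qquad T:=T_{1,x}(a),\qquad T':=T_{b,\rho x}(a).
\]
The key estimate is that, for a constant $C_*$ {\it independent of $b$},
\begin{equation}
\limsup_{x\uparrow\infty}\att\bigl[\ln^+(T'/T)\bigr]\le C_* .
\label{key}
\end{equation}

To prove it, we first find a bound on $T'$ that always holds but depends on $b$. Note that $d_x\le\max\{1,\rho\}d_{\rho x}$. For $0\le v\le1$, average the inequality $d_x(t,t+v)\le2^q[d_x(t,z)+d_x(t+v,z)]$ over $z\in[t+b+1,t+2b]$. Both $z-t$ and $z-t-v$ then lie in $[b,2b]$. Splitting each step $s\in[1,2]$ into two halves and integrating over $t\le L-2$, we obtain $\xi_{1,x}(L)\le2+C\,\xi_{b,\rho x}(L)$, where $C$ depends only on $q$, $b$ and $\rho$. Taking $L=T'$ gives an integer $A'$, independent of $x$, such that
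\begin{equation}
T'\le T_{1,x}(A'a).
\label{crude}
\end{equation}

Next we find a bound that does not depend on $b$ and holds with probability close to one. For a grid and $0\le i<b$, set
\[
F_n:=\sum_{m<n}|X_{t_{m+1}}-X_{t_m}|^q,\qquad F^{(i)}_k:=\sum_{m<k}|X_{t_{i+(m+1)b}}-X_{t_{i+mb}}|^q .
\]
For each fixed grid, the hypothesis and (\ref{linear}) imply that $F^{(i)}_k/F_{i+kb}\to b^{\nu-1}>\rho$ a.s. Hence, with $\sup\emptyset:=0$,
\[
\Lambda(u,s):=\sup\bigl\{F_{i+kb}:\ 0\le i<b,\ k\ge0,\ \rho F_{i+kb}>F^{(i)}_k\bigr\}
\]
is a.s.\ finite. This is where almost sure convergence is used. By Fubini's theorem, the event $\Omega_x$ that $|\{(u,s)\in\Gamma:\Lambda(u,s)>x\}|\le1/20$ has probability tending to one as $x\uparrow\infty$.

Let $k_i$ be the least $k\ge0$ with $t_{i+kb}\ge T'$. Using (\ref{unfold}) and grouping the grid points by their index modulo $b$, we get
\[
\frac1{20}=\xi_{b,\rho x}(T')\ge\int_\Gamma\frac1b\sum_{i=0}^{b-1}\min\bigl\{1,F^{(i)}_{k_i}/(\rho x)\bigr\}\,du\,ds .
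\]
So, outside a set of grids of area at most $1/20$, some $i$ satisfies $F^{(i)}_{k_i}<\rho x$. If also $\Lambda(u,s)\le x$, then $V_{T'}(u,s)\le F_{i+k_ib}\le x$. On $\Omega_x$, Lemma \ref{sieve} therefore gives $\xi_{1,x}(T')\le C_q$. Fixing an integer $A>C_q/a$, we conclude that
\begin{equation}
T'\le T_{1,x}(Aa)\qquad\mbox{on }\Omega_x .
\label{sharp}
\end{equation}

By Lemma \ref{doubling}, $\ln(T_{1,x}(Aa)/T)$ has mean at most $1+\ln(A+1)$, and $\ln(T_{1,x}(A'a)/T)$ has a second moment bounded uniformly in $x$. We use (\ref{sharp}) on $\Omega_x$, and (\ref{crude}) with the Cauchy--Schwarz inequality on its complement. This proves (\ref{key}) with $C_*:=1+\ln(A+1)$.

Now let $\Phi(y):=\att[\ln^+(y/T_{1,y^g}(a))]$, which is finite. For $x=b^{gm}$, relation (\ref{scaleT}) gives $T'\eqd b\,T_{1,b^{g(m-1)}}(a)$. So (\ref{key}) yields
\[
\Phi(b^m)\le\Phi(b^{m-1})+C_*+o(1).
\]
Since $T_{1,x}(a)$ is non-decreasing in $x$, we also have $\Phi(y)\le\Phi(b^m)+\ln b$ for $b^m\le y<b^{m+1}$. Hence $\limsup_{y\uparrow\infty}\Phi(y)/\ln y\le C_*/\ln b$. As $b$ can be arbitrarily large, $\Phi(y)=o(\ln y)$.

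Finally take $g'>g$ and $x:=N^{g'}$. By Markov's inequality, $T_{1,x}(a)/N\to\infty$ in probability. By Lemma \ref{doubling}, the same holds with $a/k$ in place of $a$, for every integer $k$. Thus $\xi_{1,x}(2N)\to0$ in probability. The first $N$ steps of any grid start before $2N$, and their contribution to $V_{2N}(u,s)$ has the law of $s^{Hq}S^1_N\ge S_N^1$. By (\ref{unfold}),
\[
\tfrac32\,\prob[S^1_N>x]\le\att\bigl[|\{(u,s)\in\Gamma:V_{2N}(u,s)>x\}|\bigr]\le\att\bigl[\min\{\tfrac32,\xi_{1,x}(2N)\}\bigr]\longrightarrow0 .
\]
So $\prob[S^1_N>N^{g'}]\to0$ for every $g'>\max\{\gamma,0\}$. In view of (\ref{linear}) we must have $\gamma\ge1$, and Theorem \ref{growth} is proved.

\subsection{Self-similar sums of pulses}

From now on $0<H<1$. By a {\it line} we mean a function
\[
\ell(q)=hq+\kappa,\qquad 0<h<H,\quad0<\kappa<1 .
\]
We attach a self-similar process to each line, and then superpose countably many of them.

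Let $Z\subset[0,1]$ be the Cantor set of the numbers whose digits in base $4$ are $0$ or $3$. Let $\mu$ be the measure under which these digits are independent and equally likely. For an absolute constant $C$, all intervals $I$ and all $0<s\le4$,
\begin{equation}
\mu(I)\le C|I|^{1/2},\qquad\bigl|Z+[0,s]\bigr|\le Cs^{1/2}.
\label{cantor}
\end{equation}
Let $\varphi(t):=\max\{0,\min\{t,1-t\}\}$.

Take a Poisson process of points $(x,r)\in\mathbb{R}\times(0,\infty)$, called {\it clusters}, with intensity $r^{-2}dx\,dr$. Mark each cluster with an independent Poisson process of points $(\epsilon,z,v)\in(0,1)\times Z\times(0,1)$, with intensity $\epsilon^{\kappa-2}d\epsilon\,\mu(dz)\,dv$. Each such point produces the {\it pulse}
\[
p(t):=r^H\epsilon^h\,\varphi\Bigl(\frac{t-y}{w}\Bigr),\qquad y:=x+r(z+\epsilon^\kappa v),\qquad w:=r\epsilon ,
\]
with {\it position} $y$ and {\it width} $w$. The {\it pulse process} of the line $\ell$ is
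\begin{equation}
Y_t:=\sum_p\,[p(t)-p(0)].
\label{Y}
\end{equation}

The idea behind this definition is as follows. A record of length $N$ meets a cluster with $r$ of order $N$. That cluster has about $N^{1-\kappa}$ pulses with width of order one, each of height about $N^{H-h}$. They contribute $N^{1+Hq-\ell(q)}$ to $S^1_N$, which exceeds the typical contribution $N$ when $\ell(q)<Hq$. Because $Z$ is thin, the narrow pulses of much larger clusters miss the record. Because pulses of all small widths are spread according to the same measure $\mu$, an initial part of a cluster scales like the whole. This is what allows almost sure convergence while the end of the record moves through a cluster. The variable $v$ randomises the position of a pulse relative to the sampling times.

\begin{proposition}
\label{basic}
For each $t$, the series (\ref{Y}) converges absolutely a.s. The process $Y$ is $H$-sssi and has a continuous version. Moreover $\att[|Y_1|^q]<\infty$ whenever $\ell(q)>Hq$.
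\end{proposition}

The next proposition describes finite superpositions. It is essential that the estimate is uniform in the coefficients.

\begin{proposition}
\label{finite}
Let $Y^1,\dots,Y^J$ be independent pulse processes with lines $\ell_1,\dots,\ell_J$. There are $\eta>0$ and $N_*$, depending only on $H$, $J$ and the lines, with the following property. Let $q\in[1/J,J]$ and $N\ge N_*$, and put
\[
\gamma_j:=1+Hq-\ell_j(q),\qquad\mathcal{A}:=\{j\le J:\gamma_j\ge1+1/J\}.
\]
Then, with probability at least $1-N^{-\eta}$, both of the following hold.
\begin{enumerate}
\item[\rm(a)] $S^\tau_{2N}(Y^j)\le N^{\max\{1,\gamma_j\}+1/J}$ for all $j\le J$ and $\tau\le J$.
\item[\rm(b)] There are numbers $G_j(n)\ge N^{\gamma_j-1/J}$, for $j\in\mathcal{A}$ and $N\le n\le2N$, such that for every $\tau\le J$ dividing $n$ and all real coefficients $a_j$,
\[
\Biggl|S^\tau_n\Bigl(\sum_{j\in\mathcal{A}}a_jY^j\Bigr)-\sum_{j\in\mathcal{A}}|a_j|^q\tau^{\ell_j(q)-1}G_j(n)\Biggr|\le\frac1J\sum_{j\in\mathcal{A}}|a_j|^q\tau^{\ell_j(q)-1}G_j(n).
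\]
\end{enumerate}
\end{proposition}

We first deduce the main theorem from these two propositions.

\subsection{Proof of Theorem \ref{main}}

Necessity is Corollary \ref{nec}. Conversely, let $\nu$ be $H$-admissible. If $\nu(q)=Hq$ for all $q$, we take the fractional Brownian motion. Otherwise, $\nu(q)/q$ is continuous and non-increasing by (i) and (ii). So there is $\alpha\in[0,\infty)$ such that $\nu(q)=Hq$ for $q\le\alpha$ and $\nu(q)<Hq$ for $q>\alpha$.

Let $h_0q+\kappa_0$ be the tangent to $\nu$ at a point of differentiability $q_0>\alpha$. It lies above $\nu\ge0$ on $(0,\infty)$, so $h_0\ge0$ and $\kappa_0\ge0$. Then $h_0\le\nu(q_0)/q_0<H$, and $\kappa_0\le1$ by (iii). For $0<s<1$, the function $(1-s)(h_0q+\kappa_0)+s(Hq+1/2)$ is therefore a line, and it lies strictly above $\nu$. Let $q_0$ run through a countable dense set of such points, and $s$ through a sequence tending to zero. This gives lines $\ell_1,\ell_2,\dots$ with
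\begin{equation}
\ell_j>\nu\ \mbox{ on }(0,\infty),\qquad\inf_j\ell_j=\nu\ \mbox{ on }(\alpha,\infty).
\label{lines}
\end{equation}

Let $Y^1,Y^2,\dots$ be independent continuous pulse processes with these lines. Let $\eta_J$ and $N_*(J)$ be the constants of Proposition \ref{finite} for the first $J$ of them. Choose powers of two $N_1<N_2<\cdots$ such that $N_J\ge N_*(J)$ and $\sum_{k\ge0}(2^kN_J)^{-\eta_J}\le2^{-J}$. Then choose $a_j\in(0,2^{-j}]$ so small that
\begin{equation}
\prob\Bigl[a_j\sup_{t\le2N_j}|Y^j_t|>2^{-j}\Bigr]\le2^{-j}.
\label{small}
\end{equation}
If $\alpha>0$, we also require $\att[|a_jY^j_1|^\alpha]^{1/\max\{1,\alpha\}}\le2^{-j}$. This is possible because $\ell_j(\alpha)>H\alpha$. Set
\[
X:=\sum_{j\ge1}a_jY^j .
\]
By the Borel--Cantelli lemma the series converges locally uniformly a.s. So $X$ is continuous and $H$-sssi. Its increments are a factor of the marked Poisson process of all the clusters. That process is mixing under translations of $x$, and hence so are the increments.

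Fix $q>\alpha$ and an integer $\tau$. Put $\gamma:=1+Hq-\nu(q)>1$ and let $0<\theta<(\gamma-1)/3$. For a large power of two $N$, define $J=J(N)$ by $N_J\le N<N_{J+1}$. Then $J\to\infty$ with $N$. By the Borel--Cantelli lemma, a.s.\ for all large $N$, statements (a) and (b) hold for this $J$, and $|\sum_{j>J}a_jY^j|\le1$ on $[0,2N]$.

Let $X'$ be the sum of the $a_jY^j$ over those $j\le J$ for which $\ell_j(q)\le\nu(q)+2\theta$. For large $N$ these indices belong to $\mathcal{A}$. Every other $j\le J$ has $\max\{1,\gamma_j\}\le\gamma-2\theta$. Let $\sigma\in\{1,\tau\}$, and let $n\in[N,2N]$ be a multiple of $\tau$. Statement (a), subadditivity and $a_j\le2^{-j}$ give
\[
S^\sigma_n(X-X')\le N^{\gamma-2\theta+o(1)} .
\]
By (\ref{lines}) there is a fixed index $j_0$ with $\ell_{j_0}(q)<\nu(q)+\theta$. So (b) gives $S^\sigma_n(X')\ge N^{\gamma-\theta-o(1)}$. By subadditivity, $S^\sigma_n(X)=(1+o(1))S^\sigma_n(X')$ uniformly in $n$. Using (b) again,
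\[
\frac{S^\tau_n(X)}{S^1_n(X)}=(1+o(1))\,\frac{\sum_ja_j^q\,G_j(n)\,\tau^{\ell_j(q)-1}}{\sum_ja_j^q\,G_j(n)},
\]
where the sums run over the indices in $X'$. The last fraction lies between $\tau^{\nu(q)-1}$ and $\tau^{\nu(q)-1+2\theta}$. Since $\theta$ is arbitrarily small, (\ref{def}) holds for $q>\alpha$.

In particular $X$ is not the zero process. For $0<q\le\alpha$ we have $0<\att[|X_1|^q]<\infty$ by the choice of the $a_j$, and the ergodic theorem gives (\ref{def}) with exponent $Hq=\nu(q)$. For $q>\alpha$ the moment is infinite, since otherwise the exponent would be $Hq$ there too. This proves Theorem \ref{main}.

\subsection{Proof of Propositions \ref{basic} and \ref{finite}}

Let $W\le R$ be integer powers of two, negative powers included. The {\it class} $(R,W)$ consists of the pulses with $R\le r<2R$ and $W\le w<2W$. Every pulse belongs to exactly one class. The following bound is proved in Appendix \ref{app3}.

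\begin{lemma}
\label{class}
For all real $t\ge0$ and $\tau>0$,
\[
\att\Biggl[\Bigl(\sum_{p\in(R,W)}|p(t+\tau)-p(t)|\Bigr)^q\Biggr]\le C\,B(R,W),
\]
where $B(R,W):=R^{Hq}(W/R)^{\ell(q)}\min\{1,\tau/W\}^q$. The constant $C$ depends only on $H$, the line, and an upper bound for $q$.
\end{lemma}

Define the {\it weight} of a collection of classes as $(\sum B(R,W)^{1/\qq})^{\qq}$. Consider any family of pulses contained in these classes. By subadditivity, the $q$th moment of $\sum|p(t+\tau)-p(t)|$ over the family is at most $C$ times the weight.

If $\ell(q)>Hq$, as is the case for small $q$, then the sum of $B(R,W)^{1/\qq}$ over $R\ge W$ is at most a constant times $(W^{H}\min\{1,\tau/W\})^{q/\qq}$. This is summable in $W$ because $0<H<1$. Absolute convergence and the moment bound follow. The intensity of the clusters is invariant under the maps $(x,r)\mapsto(u+sx,sr)$, so $Y$ is $H$-sssi.

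We next control the large clusters. Put $\beta:=(1-H)/2$, and call a pulse {\it narrow} if $\epsilon\le r^{-\beta}$. The narrow pulses of a cluster are supported in $x+r(Z+[0,2r^{-\beta\kappa}])$. Let $1\le L\le r_0<r$. By (\ref{cantor}), the values of $x$ for which this set meets $[0,L]$ have measure at most $Cr(L/r+r^{-\beta\kappa})^{1/2}$. Integrating in $r$, we get
\begin{equation}
\prob\bigl[\mbox{a narrow pulse with $r>r_0$ meets }[0,L]\bigr]\le C\bigl((L/r_0)^{1/2}+r_0^{-\beta\kappa/2}\bigr).
\label{narrow}
\end{equation}
The other pulses with $r>r_0$ lie in classes with $R\ge1$ and $W\ge R^{1-\beta}/2$. There are $O(1+\ln R)$ such classes for each $R$, and they satisfy $B(R,W)\le C\tau^qR^{-q\beta}$. Hence
\begin{equation}
\mbox{the non-narrow pulses with $r>r_0$ lie in classes of total weight at most }C\tau^q .
\label{wide}
\end{equation}

Now take $q$ so large that $1<\ell(q)<Hq$. The classes with $R\le r_0$ have weight at most $Cr_0^{Hq-\ell(q)}\tau^{\ell(q)}$. By (\ref{wide}) and Kolmogorov's continuity criterion, the series (\ref{Y}) without the narrow pulses with $r>r_0$ has a continuous version. Letting $r_0\uparrow\infty$ in (\ref{narrow}), we see that $Y$ is a.s.\ uniformly continuous on the rationals of $[0,L]$. As $Y$ is continuous in probability, it has a continuous version. Proposition \ref{basic} is proved.

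We turn to Proposition \ref{finite}. Below, $C$ and $c$ are positive constants that depend only on $H$, $J$ and the lines, and may change at each occurrence. The number $\delta>0$ is fixed and small enough in terms of the same data. An event holds {\it with high probability} (w.h.p.) if its probability is at least $1-N^{-\eta}$ for $N\ge N_*$, where $\eta>0$ and $N_*$ may depend also on $\delta$, but not on $q\in[1/J,J]$. A bounded number of such events hold together w.h.p.

Set $r_0:=N^{1+\delta^2}$. By (\ref{narrow}), w.h.p.\ no narrow pulse with $r>r_0$ meets $[0,2N]$. We discard these pulses. By (\ref{wide}), the sum of the remaining pulses with $r>r_0$ has $\att[S^\tau_{2N}]\le CN$.

Since $W\le R$, replacing $\ell_j(q)$ by $\min\{\ell_j(q),Hq-\delta\}\in[c,q-c]$ can only increase $B(R,W)$. Summing geometric series, we find that the classes with $R\le r_0$ have weight at most $r_0^{\max\{\gamma_j-1,\delta\}}$ times a constant depending on $\delta$. Statement (a) follows from Markov's inequality.

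Now let $j\in\mathcal{A}$, so that $\gamma_j-1\ge1/J$ and $\ell_j(q)\in[c,q-c]$. Call a pulse {\it leading} if
\[
N^{1-\delta}\le r\le r_0\qquad\mbox{and}\qquad N^{-\delta}\le w\le N^\delta ,
\]
and let $\bar Y^j$ be the part of $Y^j$ made of leading pulses. The classes with $R\le N^{1-\delta}$ have weight at most $CN^{(1-\delta)(\gamma_j-1)}$. The classes with $R\le r_0$ and $W\notin[N^{-\delta},N^\delta/2]$ have weight at most $Cr_0^{\gamma_j-1}N^{-c\delta}$. For small $\delta$, both bounds are at most $CN^{\gamma_j-1-c\delta}$. By Markov's inequality, w.h.p.
\begin{equation}
S^\tau_{2N}(Y^j-\bar Y^j)\le N^{\gamma_j-c\delta}\qquad(j\in\mathcal{A},\ \tau\le J).
\label{rest}
\end{equation}

Let $\psi(s):=\int_{\mathbb{R}}|\varphi(t+s)-\varphi(t)|^qdt$. It is at most $2\min\{1,s\}^q$, and it is constant for $s\ge1$. Hence $K_j:=\int_0^\infty s^{-1-\ell_j(q)}\psi(s)\,ds$ lies in $[c,C]$. Define
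\[
G_j(n):=K_j\sum r^{\gamma_j}\,\mu\{z:0\le x+rz\le n\},
\]
where the sum runs over the clusters of $Y^j$ with $N^{1-\delta}\le r\le r_0$. The number of clusters with $0\le x\le N/2$ and $N^{1-\delta^2}\le r\le2N^{1-\delta^2}$ is Poisson with mean $N^{\delta^2}/4$. So w.h.p.\ there is one for each $j$, and
\begin{equation}
G_j(n)\ge N^{\gamma_j-C\delta^2}\qquad(j\in\mathcal{A},\ n\ge N).
\label{Glow}
\end{equation}
The leading pulses are described by the last lemma, proved in Appendix \ref{app4}.

\begin{lemma}
\label{leading}
W.h.p.\ the following holds for all $\tau\le J$ and all multiples $n$ of $\tau$ in $[N,2N]$. For each $j\in\mathcal{A}$ there is a finite sum $P_j$ of leading pulses of $Y^j$ such that
\begin{align*}
S^\tau_n(\bar Y^j-P_j)&\le N^{\gamma_j-c},\\
\bigl|S^\tau_n(P_j)-\tau^{\ell_j(q)-1}G_j(n)\bigr|&\le CN^{-c\delta}G_j(n)+N^{\gamma_j-c}.
\end{align*}
The supports of different $P_j$ are at distance larger than $J$ from each other.
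\end{lemma}

No sampling interval meets the supports of two different $P_j$. Therefore, for all coefficients,
\[
S^\tau_n\Bigl(\sum_{j\in\mathcal{A}}a_jP_j\Bigr)=\sum_{j\in\mathcal{A}}|a_j|^qS^\tau_n(P_j).
\]
For small $\delta$, the loss $C\delta^2$ in (\ref{Glow}) is less than half the gain $c\delta$ in (\ref{rest}). So Lemma \ref{leading} gives $S^\tau_n(P_j)=(1+O(N^{-c\delta}))\tau^{\ell_j(q)-1}G_j(n)$, and
\[
S^\tau_n\Bigl(\sum_{j\in\mathcal{A}}a_j(Y^j-P_j)\Bigr)\le J^q\sum_{j\in\mathcal{A}}|a_j|^qS^\tau_n(Y^j-P_j)\le CN^{-c\delta}\sum_{j\in\mathcal{A}}|a_j|^qG_j(n).
\]
Subadditivity now gives (b) for large $N$. This proves Proposition \ref{finite}.

\section{Conclusions}
\label{sec:concl}

We have determined the empirical scaling functions of self-similar processes with stationary increments and index $0<H<1$. The broken line of L\'evy processes is a special case. Once increments may be dependent, fat tails can produce every concave function between $0$ and $Hq$ that has no negative dimensions, and the effect persists on an infinite record. Curvature of the scaling function is therefore no evidence against self-similarity unless the moments involved are known to exist.

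A negative dimension is such evidence, and to use it one needs no information on moments. Theorem \ref{growth} shows why. A long record of a self-similar process is, in law, a magnified record of the unit interval. It cannot contain events that are too rare to occur in that interval. A long record of a cascade contains many integral scales, and does contain such events. For the log-normal multifractal random walk the difference appears exactly beyond the order $\sqrt2/\lambda$.

Some questions are left open. For $H\ge1$ we have proved only necessity. There the triangle inequality adds the constraint $\nu(q)\le\max\{1,q\}$, and we do not know whether the resulting list is complete. We have classified the deterministic limits in (\ref{def}), but we do not claim that every self-similar process has one. Finally, a test on finite samples based on the sign of $D(q)$ would need rates of convergence, and hence further assumptions on the process.

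\appendix
\section*{Appendices}

\section{Proof of Lemma \ref{doubling}}
\label{app1}

Let $T_t(a):=\inf\{L:\xi(t+L)-\xi(t)\ge a\}$, $s_0:=0$ and $s_i:=T(ia)$. For $t\in[s_i,s_{i+1})$ we have $ia\le\xi(t)<(i+1)a$. Therefore
\[
T_t(a)\ge s_{i+1}-t,\qquad T_t(Aa)\le s_{i+A+1}-s_i .
\]
Fix $M>0$. Put $E:=\{t\ge0:M\ge T_t(Aa)>KT_t(a)\}$ and $l_i:=\min\{M,s_{i+A+1}-s_i\}$. The two inequalities show that $|E\cap[s_i,s_{i+1})|\le l_i/K$.

The intervals $[s_i,s_i+l_i)$ with $s_i\le L$ lie in $[0,L+M]$. Those whose indices are congruent modulo $A+1$ are disjoint. Hence $|E\cap[0,L]|\le(A+1)(L+M)/K$. Taking expectations and using stationarity,
\[
L\,\prob[M\ge T(Aa)>KT(a)]\le(A+1)(L+M)/K .
\]
We divide by $L$, let $L\uparrow\infty$, and then let $M\uparrow\infty$.

\section{Proof of Lemma \ref{sieve}}
\label{app2}

We use a Fourier variance computation for random lattices, of the kind that goes back to Kendall \cite{K1948}, followed by a Steinhaus-type overlap argument.

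Let $\Gamma_0$ be the set of grids with $V_L>x$. For $t\ge0$ and $s\in[1,2]$, call the pair $(t,s)$ {\it bad} if $(t\bmod s,s)\in\Gamma_0$, and {\it good} otherwise. Let $E$ be the set of $t\in[0,L)$ for which the bad values of $s$ have measure larger than $1/5$. We first show that $|E|\le20$, however large $L$ is.

Let $n_E(u,s)$ be the number of grid points in $E$, and let $\chi(\omega):=\int_E\exp(-2\pi i\omega t)\,dt$. As a function of $u\in[0,s)$, the count $n_E$ has Fourier coefficients $\chi(k/s)/s$. Parseval's identity and the substitution $\omega=k/s$ give
\[
\int_\Gamma\Bigl(n_E-\frac{|E|}{s}\Bigr)^2du\,ds=\sum_{k\ne0}\int_1^2|\chi(k/s)|^2\frac{ds}{s}
=\int_{\mathbb{R}}|\chi(\omega)|^2\,\frac{\#\{k\ge1:|\omega|\le k\le2|\omega|\}}{|\omega|}\,d\omega .
\]
The last fraction is at most $2$, so the integral is at most $2|E|$. By (\ref{unfold}), the Cauchy--Schwarz inequality and $|\Gamma_0|\le1/10$,
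\[
\frac{|E|}{5}\le\int_{\Gamma_0}n_E\,du\,ds\le\frac{|E|}{10}+\Bigl(\frac{|E|}{5}\Bigr)^{1/2}.
\]
Thus $|E|\le20$.

Let $m(t)$ be the integral of $d_x(t,t+s)$ over the good values of $s$. By (\ref{unfold}),
\[
\int_0^Lm(t)\,dt\le\int_{\Gamma\setminus\Gamma_0}\frac{V_L}{x}\,du\,ds\le\frac32 .
\]
Take $t,t'\in[0,L)\setminus E$ with $|t-t'|\le1/10$. The sets $\{t+s:(t,s)\mbox{ good}\}$ and $\{t'+s:(t',s)\mbox{ good}\}$ each have measure at least $4/5$, and both lie in one interval of length $11/10$. So their intersection has measure at least $1/2$. Averaging $d_x(t,t')\le2^q[d_x(t,z)+d_x(t',z)]$ over $z$ in the intersection gives $d_x(t,t')\le2^{q+1}[m(t)+m(t')]$.

We may assume $L>2$. Since $d_x\le1$ and $|E|\le20$, for $0\le v\le1/10$ we obtain
\[
\int_0^{L-v}d_x(t,t+v)\,dt\le40+3\cdot2^{q+1}.
\]
Splitting each step $s\in[1,2]$ into $20$ equal parts, we conclude that
\[
\xi_{1,x}(L)\le2+\xi_{1,x}(L-2)\le2+20^{q+1}(40+3\cdot2^{q+1}).
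\]

\section{Proof of Lemma \ref{class}}
\label{app3}

Put $\epsilon_0:=W/R\le1$. The pulses of the class have $\epsilon_0/2<\epsilon<2\epsilon_0$. Let $\mathcal{N}(t)$ be the number of them whose support contains $t$. Only pulses whose support contains $t$ or $t+\tau$ contribute to the sum. As $\varphi$ is bounded and $1$-Lipschitz,
\[
\sum_{p\in(R,W)}|p(t+\tau)-p(t)|\le CR^H\epsilon_0^h\min\{1,\tau/W\}\,[\mathcal{N}(t)+\mathcal{N}(t+\tau)].
\]
Since $\mathcal{N}(t)$ is an integer, it is enough to show that $\att[\mathcal{N}(t)^k]\le C_k\epsilon_0^\kappa$ for every integer $k\ge1$.

Under $\mu(dz)\,dv$, the variable $z+\epsilon^\kappa v$ has density $\epsilon^{-\kappa}\mu([u-\epsilon^\kappa,u])$ at the point $u$. By (\ref{cantor}), for fixed $x$, $r$ and $\epsilon$,
\begin{equation}
\mbox{the position $y$ has density at most }Cr^{-1}\epsilon^{-\kappa/2}.
\label{density}
\end{equation}
Given a cluster $(x,r)$, its contribution to $\mathcal{N}(t)$ is therefore Poisson with mean
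\[
m(x,r)\le C\epsilon_0^{\kappa-1}\cdot W\cdot R^{-1}\epsilon_0^{-\kappa/2}=C\epsilon_0^{\kappa/2}\le C .
\]
Integrating first in $x$, we also find $\int m\,r^{-2}dx\,dr\le CR^{-1}W\epsilon_0^{\kappa-1}=C\epsilon_0^\kappa$.

The variable $\mathcal{N}(t)$ is compound Poisson. Its $k$th cumulant is the integral, against $r^{-2}dx\,dr$, of the $k$th moment of a Poisson variable with mean $m(x,r)$. That moment is at most $C_km(x,r)$ because $m$ is bounded. So each cumulant is at most $C_k\epsilon_0^\kappa$. As $\epsilon_0\le1$, the moments obey bounds of the same form.

\section{Proof of Lemma \ref{leading}}
\label{app4}

Write $\ell_j(q)=h_jq+\kappa_j$ and $\theta:=\frac12\min_j\min\{\kappa_j,1-\kappa_j\}$. We take $\delta$ so small that every term $C\delta$ below is less than $\theta/4$. A pulse or cluster of $Y^j$ is said to have {\it type} $j$. Only types in $\mathcal{A}$ are considered.

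The pulses of a cluster are supported in $[x,x+3r]$. So only the clusters with $N^{1-\delta}\le r\le r_0$ and $-3r\le x\le2N$ matter. Their expected number is at most $C(N^\delta+\ln N)$, so w.h.p.\ there are at most $N^{2\delta}$ of them. We condition on such a configuration of clusters. Their leading pulses then form a Poisson process.

For a pulse $p$, let $U(p):=\sum_{k\in\mathbb{Z}}|p((k+1)\tau)-p(k\tau)|^q$. A leading pulse has $r=N^{1+O(\delta)}$ and $\epsilon=N^{-1+O(\delta)}$. Its height is at most $N^{H-h_j+C\delta}$, and it meets at most $N^\delta+2$ sampling intervals. Note that $q(H-h_j)=\gamma_j-1+\kappa_j$. Together with (\ref{density}), this gives three bounds for large $N$:
\begin{enumerate}
\item[(L1)] the mean number of pulses of type $j$ is at most $N^{1-\kappa_j+C\delta}$;
\item[(L2)] each of them has $U(p)\le N^{\gamma_j-1+\kappa_j+C\delta}$;
\item[(L3)] the positions of the pulses of all types have intensity at most $N^{-\theta+C\delta}$ per unit length.
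\end{enumerate}

{\it Removing overlaps.} All the positions lie in $[-N^2,N^2]$. Cover this range by $O(N^2)$ intervals of length $8N^\delta$, so that each subinterval of length $4N^\delta$ lies in one of them. By (L3), the number of positions in each is Poisson with mean at most one. A union bound shows that w.h.p.\ no interval of length $4N^\delta$ contains more than $N^\delta$ positions.

Call a pulse {\it crowded} if another one, of any type, has its position within $3N^\delta$. By (L1), (L3) and the Mecke formula for Poisson processes, the mean number of crowded pulses of type $j$ is at most $N^{1-\kappa_j-\theta+C\delta}$. So w.h.p.\ there are at most $N^{1-\kappa_j-\theta/2}$ of them.

Let $P_j$ be the sum of the non-crowded pulses of type $j$ with $0\le y\le n-N^\delta$. The supports of all these pulses lie in $[0,n]$, at mutual distances larger than $2N^\delta>J$. In particular, $S^\tau_n(P_j)$ is the sum of $U(p)$ over the pulses in $P_j$.

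Any other pulse of type $j$ that meets $[0,n]$ is crowded, or has its position within $N^\delta$ of $0$ or $n$. There are at most $2N^{1-\kappa_j-\theta/2}$ such pulses. By (L2), their values of $U$ add up to at most $N^{\gamma_j-\theta/2+C\delta}$. A sampling interval meets at most $N^\delta$ of them, so passing to $S^\tau_n$ of their sum costs at most a factor $N^{q\delta}$. Let $F_j(n)$ be the sum of $U(p)$ over all the pulses of type $j$ with $0\le y\le n$. We have shown that
\begin{equation}
S^\tau_n(\bar Y^j-P_j)\le N^{\gamma_j-\theta/4},\qquad|S^\tau_n(P_j)-F_j(n)|\le N^{\gamma_j-\theta/4}.
\label{d1}
\end{equation}

{\it Concentration.} Let $\bar F_j(n)$ be the conditional mean of $F_j(n)$. The process $F_j$ has conditionally independent increments. By (L1) and (L2), the conditional variance of $F_j(2N)$ is at most $N^{2\gamma_j-1+\kappa_j+C\delta}\le N^{2\gamma_j-2\theta+C\delta}$. Kolmogorov's maximal inequality gives, w.h.p.,
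\begin{equation}
\max_{n\le2N}|F_j(n)-\bar F_j(n)|\le N^{\gamma_j-\theta/2}.
\label{d2}
\end{equation}

{\it The mean.} Fix a cluster and the values of $\epsilon$ and $z$. The position $y$ is uniform on the interval $I:=x+rz+[0,r\epsilon^{\kappa_j}]$, whose length is at least $N^{2\theta-C\delta}$. As a function of $y$, the quantity $U$ is non-negative and has period $\tau$. Its average over a period is
\[
\bar U=(r^H\epsilon^{h_j})^q\,\frac{w}{\tau}\,\psi\Bigl(\frac{\tau}{w}\Bigr).
\]
Suppose that $I$ contains neither $0$ nor $n$. Then the mean over $y\in I$ of $U\mathbf{1}\{0\le y\le n\}$ differs from $\bar U\mathbf{1}\{0\le x+rz\le n\}$ by at most $(\tau/|I|)\sup U$. For the remaining $z$ the difference is at most $\sup U$, and by (\ref{cantor}) these $z$ have $\mu$-measure at most $C\epsilon^{\kappa_j/2}\le N^{-\theta+C\delta}$. We integrate over $z$ and $\epsilon$ and sum over the clusters. By (L1) and (L2), the total error is at most $N^{\gamma_j-\theta+C\delta}$.

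In the main term, the substitutions $w=r\epsilon$ and $s=\tau/w$ give
\[
\int_{N^{-\delta}/r}^{N^{\delta}/r}\bar U\,\epsilon^{\kappa_j-2}d\epsilon
=r^{\gamma_j}\tau^{\ell_j(q)-1}\int_{\tau N^{-\delta}}^{\tau N^\delta}s^{-1-\ell_j(q)}\psi(s)\,ds .
\]
Since $\ell_j(q)\in[c,q-c]$, the last integral is $K_j(1+O(N^{-c\delta}))$. Consequently
\begin{equation}
\bigl|\bar F_j(n)-\tau^{\ell_j(q)-1}G_j(n)\bigr|\le CN^{-c\delta}G_j(n)+N^{\gamma_j-\theta/2}.
\label{d3}
\end{equation}
The lemma follows from (\ref{d1}), (\ref{d2}) and (\ref{d3}).

\end{document}
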